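\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bt}{\mathbf{t}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A central limit theorem for the fractional parts of $n^2\alpha$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ count the points $\alpha,4\alpha,\dots,N^2\alpha$ modulo $1$ in a random interval of length $L/N$. We prove that, for almost all $\alpha$, the variable $(W-L)/\sqrt L$ is asymptotically standard normal whenever $L=N^{1-o(1)}$ and $L\le N/(\log N)^{1+\eps}$. Each fixed moment converges to its Gaussian value in a longer, polynomial range of $L$. In particular the skewness tends to zero down to $L=N^{1/2+\eps}$, which answers a question of Technau and Walker. The exponent $1+\eps$ is optimal for the convergence of moments.

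The proof dualises the theta sums at rational points whose denominators have no small prime factor. This leads to the equation $c_1^2/k_1+\dots+c_n^2/k_n=0$, whose solutions we can count well enough for every $n$.
\end{abstract}
\maketitle

\section{Introduction}

For almost all $\alpha\in[0,1]$, the first $N$ terms of the sequence $(\alpha n^2 \bmod 1)_{n\ge1}$ have discrepancy $O(N^{-1/2+\eps})$, by a theorem of Erd\H{o}s and Koksma \cite{EK}. This is a law of large numbers for the number of terms in an interval. Our subject is the law of the fluctuations.

Let $Y$ be uniformly distributed on $[0,1)$. For $0<L\le N$ put
\[
W_{\alpha,L,N}=|\{n\le N:\alpha n^2\in[Y,Y+L/N]\bmod 1\}|,\qquad
Z_{\alpha,L,N}=\frac{W_{\alpha,L,N}-L}{\sqrt L}.
\]
Here $\alpha$ is fixed, and all expectations are taken over $Y$. If the points were independent and uniform, the count would be binomial. It would be asymptotically Poisson for constant $L$, and asymptotically Gaussian when $L\to\infty$ and $N/L\to\infty$. The squares are expected to follow this model.

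\begin{Conjecture}[Rudnick--Sarnak \cite{RS}]\label{conj}
For almost all $\alpha$ and all fixed $L>0$, the variable $W_{\alpha,L,N}$ converges in distribution to a Poisson variable of mean $L$.
\end{Conjecture}

Most of the evidence concerns the second moment. Rudnick and Sarnak proved that $\Var W_{\alpha,L,N}\to L$ for almost all $\alpha$ and fixed $L$. Hille \cite{Hi} has very recently obtained this for every irrational $\alpha$ of irrationality exponent less than $3$. Aistleitner and Yesha \cite{AY} showed that $\Var W_{\alpha,L,N}\sim L$ for almost all $\alpha$ throughout the range $L\le N/(\log N)^A$, for a suitable constant $A$.

Less is known about higher moments. Rudnick, Sarnak and Zaharescu \cite{RSZ} proved the Poisson law along a subsequence for a null set of well approximable $\alpha$. Lutsko, Rome and Technau \cite{LRT} treat correlations of any given order for $\alpha n^d$, but only when $d$ is large. For the squares and generic $\alpha$ there is the following result, which was our starting point.

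\begin{Theorem}[Technau--Walker \cite{TW}]\label{thm:TW}
Let $\eps>0$. For almost all $\alpha$ one has $\E W_{\alpha,L,N}^3\sim L^3$, uniformly for $N^{1/4+\eps}<L\le N$.
\end{Theorem}

Lutsko \cite{Lu} extended this to $\E W_{\alpha,L,N}^j\sim L^j$ for $L\ge N^{\frac{j-2}{2j-2}+\eps}$. Such estimates do not detect the law of $Z_{\alpha,L,N}$, because the centred moments should have size $O(L^{j/2})$, far below the error term $o(L^j)$. Technau and Walker close their paper by pointing to the central limit theorem of the random model, and they raise the problem of proving that $\E Z_{\alpha,L,N}^3\to0$ in some range of $L$ \cite[Section 7]{TW}.

Our main result is the central limit theorem itself.

\begin{Theorem}[Main Theorem]\label{thm:clt}
For almost all $\alpha\in[0,1]$ the following holds. If $\eps>0$ and $L=L(N)$ satisfies $L=N^{1-o(1)}$ and $L\le N/(\log N)^{1+\eps}$, then
\[
Z_{\alpha,L,N}\xrightarrow{dist}\mathcal N(0,1)\qquad\text{as }N\to\infty.
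\]
\end{Theorem}

We know of no earlier limit law for $W_{\alpha,L,N}$ that is valid for almost all $\alpha$, at any scale.

Theorem \ref{thm:clt} follows from a result on moments, which we state for general test functions. For a compactly supported $g:\mathbb R\to\mathbb R$ of bounded variation, let
\[
Z_{\alpha,L,N}(g)=\frac1{\sqrt L}\Big(\sum_{n\le N}\sum_{m\in\mathbb Z}g\Big(\frac NL(\alpha n^2+m-Y)\Big)-L\int g\Big).
\]
Let $\mu_j$ be the $j$th standard Gaussian moment, so that $\mu_j=(j-1)!!$ for even $j$ and $\mu_j=0$ for odd $j$.

\begin{Theorem}[Moments]\label{thm:mom}
For almost all $\alpha\in[0,1]$, for all $j\ge3$, all $\eps>0$ and all $g$ as above, we have
\[
\E Z_{\alpha,L,N}(g)^2=\|g\|_2^2+o(1),\qquad \E Z_{\alpha,L,N}(g)^j=\mu_j\|g\|_2^j+o(1)
\]
as $N\to\infty$, uniformly for
\[
N^{1-\frac1{2j-4}+\eps}\le L\le \frac N{(\log N)^{1+\eps}}.
\]
\end{Theorem}

The Gaussian law is determined by its moments, so the choice $g=1_{[0,1]}$ gives Theorem \ref{thm:clt}. Taking $g$ to be a step function shows further that the process $s\mapsto(W_{\alpha,sL,N}-sL)/\sqrt L$ converges to Brownian motion in the sense of finite-dimensional distributions. The case $j=3$ solves the problem of Technau and Walker for $N^{1/2+\eps}\le L\le N/(\log N)^{1+\eps}$. Equivalently, in this range
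\[
\E W_{\alpha,L,N}^3=L^3+3L\Var W_{\alpha,L,N}+o(L^{3/2}).
\]

\noindent\emph{Remark}: The exponent of the logarithm in Theorem \ref{thm:mom} is sharp. We show in Appendix \ref{app} that, for $L=N/\log N$ and almost all $\alpha$, even the variance of $Z_{\alpha,L,N}$ is unbounded. Thus, for the squares, the admissible constants in the theorem of Aistleitner and Yesha are exactly those with $A>1$.\medskip

There are central limit theorems of a similar shape in other settings. Yesha \cite{Ye} proved one for dilates of lacunary sequences, with $L$ growing slowly. Hughes and Rudnick \cite{HR} proved one for lattice points in thin annuli, and, as here, their windows shrink more slowly than any power. A particular difficulty for the squares is that the Fourier coefficients of $Z_{\alpha,L,N}$ are multiples of the theta sums $N^{-1/2}\sum_{n\le N}e(k\alpha n^2)$. For random $\alpha$ these have a non-Gaussian limit law with infinite fourth moment \cite{JVH,Ma}. Likewise, the moments of $W_{\alpha,L,N}$ have tall spikes near rationals with small denominator, which obstruct a direct variance computation in $\alpha$; see \cite[Section 4]{RS} and \cite[Appendix C]{TW}.

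Let us sketch the proof. Following \cite{RSZ,HB,TW}, we avoid the spikes by replacing $\alpha$ with a rational $a/q$. The relevant frequencies satisfy $|k|\le H$, where $H$ is a little larger than $N/L$. We take $q\approx CN$ with $H^{1/2}<C\le H$. Gauss sums then turn the $k$th theta sum into a sum of about $C$ terms $e_q(-\overline{4ak}\,c^2)$. On averaging a product of $n$ such sums over $a$ and $q$, the main contribution comes from the solutions of
\begin{equation}\label{eq:key}
\frac{c_1^2}{k_1}+\dots+\frac{c_n^2}{k_n}=0.
\end{equation}
This equation has few solutions unless the $k_i$ have large common factors. The average over $Y$ imposes linear equations on the $k_i$, and together the two conditions leave only the Gaussian pairings.

Two further points give the sharp power of $\log N$. We allow every $q$ that is free of primes up to $H$, where \cite{TW} uses prime $q$, so that we lose powers of $\log H$ and none of $\log N$. We also bound arbitrarily high moments in $\alpha$ of the non-Gaussian terms, with a saving whose exponent is proportional to the order.

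Several of the tools are borrowed. Overlapping arcs with a chosen set of moduli come from Jutila's circle method \cite{Ju}. The use of common factors in a vanishing sum of fractions goes back to Karatsuba \cite{Ka}, and our parametrisation of these factors is a variant of that of Vaughan and Wooley \cite{VW}. The closest arguments in spirit are those of Benatar, Nishry and Rodgers \cite{BNR}, who play a multiplicative condition against linear equations to study polynomials with random multiplicative coefficients, and of Harper \cite{Ha} on character sums over moving intervals.

The paper is organised as follows. Section \ref{sec:red} reduces Theorem \ref{thm:mom} to two propositions on theta sums. Section \ref{sec:props} proves them subject to a mean value lemma. Sections \ref{sec:approx} and \ref{sec:count} supply the diophantine approximation and the counting needed for that lemma, and Section \ref{sec:mv} proves it. Section \ref{sec:end} discusses the limits of the method.\medskip

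\noindent\textbf{Notation}: We write $e(x)=e^{2\pi ix}$ and $e_q(x)=e(x/q)$, and $\overline b$ inside $e_q$ is the inverse of $b$ modulo $q$. A starred sum runs over reduced residues, and $\|x\|$ is the distance from $x$ to $\mathbb Z$. For a function of $y$ modulo $1$, the norm $\|\cdot\|_p$ is that of $L^p[0,1]$. The letter $\sigma$ denotes an arbitrarily small positive constant, which may change from line to line. Implied constants may depend on all fixed parameters. In statements about an individual $\alpha$ they may depend on $\alpha$.

\section{Reduction to smoothed theta sums}\label{sec:red}

Since a countable union of null sets is null, we may fix $j\ge3$, $\eps\in(0,1/10]$ and $J\ge1$, and consider only $g$ supported in $[-J,J]$. Put $K=N/L$, so that
\begin{equation}\label{eq:range}
(\log N)^{1+\eps}\le K\le N^{\frac1{2j-4}-\eps}.
\end{equation}
Write $Z(y)$ for the value of $Z_{\alpha,L,N}(g)$ at $Y=y$, and let $S_N(x)=\sum_{n\le N}e(xn^2)$. The Fourier expansion of $Z$ is
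\[
Z(y)=N^{-1/2}\sum_{k\ne0}a_kS_N(k\alpha)e(-ky),
\]
where
\begin{equation}\label{eq:ak}
a_k=\sqrt K\int g(Kx)e(-kx)\,dx=\frac{\sqrt K}{2\pi ik}\int e(-kx/K)\,dg(x).
\end{equation}
Hence $a_k\ll\min(K^{-1/2},K^{1/2}/|k|)$, and Parseval's identity gives
\begin{equation}\label{eq:parseval}
\sum_{0<|k|\le H}|a_k|^2=\|g\|_2^2+O(1/K+K/H).
\end{equation}

From now on $X$, $H$ and $B$ are powers of two, with $X/2<N\le X$. Call the pair $(X,H)$ \emph{admissible} if $H\ge(\log X)^{1+\eps/2}$. For large $N$ this holds whenever $H\ge K$. Call a family of subsets of $[0,1]$, indexed by admissible pairs, \emph{negligible} if for some $\delta,\delta'>0$ their measures are
\[
O(H^{-1+\eps/4})\quad\text{for }H\le X^\delta,\qquad O(H^{-\delta'})\quad\text{for }H>X^\delta.
\]
These bounds have a finite sum, because $(1-\eps/4)(1+\eps/2)>1$. By the Borel--Cantelli lemma, almost every $\alpha$ avoids all the sets of a negligible family once $X$ is large.

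We next smooth the cut-off in $n$. Let $(X,H)$ be admissible with $H\le X$, and put $T=H^{20}$. Let $w$ be the trapezoidal function that equals $1$ on $[1/X,N/X]$ and falls linearly to $0$ over a length $1/T$ on each side. Define
\[
\theta(x)=\theta_{N,H}(x)=X^{-1/2}\sum_{n\in\mathbb Z}w(n/X)e(xn^2).
\]
For almost all $\alpha$ we have
\begin{equation}\label{eq:smooth}
X^{-1/2}S_N(k\alpha)=\theta(k\alpha)+O(H^{-8})\qquad(0<|k|\le H).
\end{equation}
Indeed, almost all $\alpha$ satisfy $\|v\alpha\|\gg1/(v\log^22v)$ for all $v\ge1$. For such $\alpha$ the points $2hk\alpha$ with $0\le h\le M$ are spaced $\gg1/(|k|M\log^2(2|k|M))$ apart modulo $1$. Weyl differencing therefore gives, for any interval $I$ of $M$ integers,
\[
\Big|\sum_{n\in I}e(k\alpha n^2)\Big|^2\le M+\sum_{1\le h\le M}\frac1{\|2hk\alpha\|}\ll|k|M\log^3(2|k|M).
\]
The two ramps of $w$ each involve at most $X/T$ integers, and $\log X\le H$. So \eqref{eq:smooth} follows by partial summation.

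The first of our two propositions controls the high frequencies, and the second evaluates the contribution of the low frequencies.

\begin{Proposition}\label{prop:norm}
Fix an integer $m\ge1$, a real $\xi>0$, and complex numbers $b_{k,H}$ of modulus at most $1$. Put
\[
F_{N,H}(y)=(HX)^{-1/2}\sum_{0<|k|\le H}b_{k,H}S_N(k\alpha)e(-ky).
\]
For almost all $\alpha$, all large $N$ and all $H$ with $(X,H)$ admissible, we have $\|F_{N,H}\|_2\ll H^\xi$. If moreover $H\le X$, then
\begin{equation}\label{eq:norm}
\|F_{N,H}\|_{2m}\ll H^\xi\big(1+H^{2m-2}/X\big)^{1/(2m)}.
\end{equation}
\end{Proposition}

\begin{Proposition}\label{prop:main}
Let $\eta>0$ be small enough in terms of $j$ and $\eps$. Choose $H$ with $K^{1+\eta}\le H<2K^{1+\eta}$, and put
\[
\widetilde Z(y)=\sum_{0<|k|\le H}z_ke(-ky),\qquad z_k=(X/N)^{1/2}a_k\theta_{N,H}(k\alpha).
\]
For almost all $\alpha$ and all $g$ we have $\E\widetilde Z^2=\|g\|_2^2+o(1)$ and $\E\widetilde Z^j=\mu_j\|g\|_2^j+o(1)$, uniformly in the range \eqref{eq:range}.
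\end{Proposition}

\begin{proof}[Deduction of Theorem \ref{thm:mom}]
Take $\eta\le\eps$ as in Proposition \ref{prop:main}, and let $\xi=\eta/(10j)$. We use Proposition \ref{prop:norm} for all $m\le j$ and for two choices of coefficients. Let $Z_B$ be the part of $Z$ with frequencies $|k|\le B$.

First take $b_{k,B}=1$ and $K\le B<2K$. The first formula in \eqref{eq:ak} writes $Z_B$ as the convolution of $F_{N,B}$ with a measure of bounded mass. For $m=\lceil j/2\rceil$ we have $2m-2\le2j-4$, so $B^{2m-2}\le X$ and
\begin{equation}\label{eq:low}
\|Z_B\|_j\ll\|F_{N,B}\|_{2m}\ll K^\xi.
\end{equation}

Next take $b_{k,B}=B/(2k)$ for $B/2<|k|\le B$, and $b_{k,B}=0$ otherwise. For $B\ge K$, the second formula in \eqref{eq:ak} gives
\[
\Delta_B:=\|Z_B-Z_{B/2}\|_j\ll(K/B)^{1/2}\|F_{N,B}\|_j.
\]
By Cauchy--Schwarz, $\|F_{N,B}\|_\infty\ll B^{1/2}\|F_{N,B}\|_2\ll B^{1/2+\xi}$. Interpolating with the $L^{2m}$ bound, we find that
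\begin{equation}\label{eq:interp}
\Delta_B\ll K^{1/2}B^{\xi-m/j}\qquad\text{if }2m\le j\text{ and }B^{2m-2}\le X.
\end{equation}

Suppose that $j=3$. For $B\le X$, the case $m=2$ of \eqref{eq:norm} gives
\[
\Delta_B\ll K^{1/2}B^{\xi-1/2}+K^{1/2}X^{-1/4}B^\xi.
\]
For $B>X$ we use \eqref{eq:interp} with $m=1$. Recall that here $K\le X^{1/2-\eps}$.

Suppose that $j\ge4$, so that $K\le X^{1/j-\eps}$. Let $m\le j$ be maximal with $B^{2m-2}\le X$. If $2m\ge j$ then $\Delta_B\ll K^{1/2}B^{\xi-1/2}$. Otherwise $B^m>X^{1/2}$, and \eqref{eq:interp} gives
\[
\Delta_B\ll K^{1/2}B^{-\xi}(B^m)^{2\xi-1/j}\le X^{\xi-\eps/2}B^{-\xi}.
\]

In both cases, summing over powers of two shows that
\[
\|Z-Z_B\|_j\ll K^{1/2}B^{\xi-1/2}+X^{-\eps/4}\qquad(B\ge K).
\]
Together with \eqref{eq:low} this gives $\|Z\|_j\ll K^\xi$. Taking $B=H$ and using \eqref{eq:smooth}, we get $\|Z-\widetilde Z\|_j\ll K^{-\eta/4}$. So the moments of $Z$ and $\widetilde Z$ of order at most $j$ differ by $O(K^{j\xi-\eta/4})=o(1)$, and Proposition \ref{prop:main} completes the proof.
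\end{proof}

\section{Proof of Propositions \ref{prop:norm} and \ref{prop:main}}\label{sec:props}

Our exceptional sets are too large for a union bound over $N$, so we first separate out the dependence on $N$. Fix a smooth real function $\psi$, supported in $[-2,3]$ and equal to $1$ on $[-1,2]$, and put
\[
\Theta(x,t)=X^{-1/2}\sum_{n\in\mathbb Z}\psi(n/X)e(xn^2+tn/X).
\]
By Fourier inversion,
\begin{equation}\label{eq:twist}
\theta_{N,H}(x)=\int\widehat w(t)\Theta(x,t)\,dt,\qquad
\widehat w(t)\ll\kappa(t):=\min\big(1,|t|^{-1},Tt^{-2}\big).
\end{equation}
Neither $\Theta$ nor $\kappa$ depends on $N$ once $X$ and $H$ are given. We write $d\kappa(\bt)=\prod_i\kappa(t_i)\,dt_i$, and note that
\begin{equation}\label{eq:kappa}
\int\kappa(t)\,dt\ll\log H,\qquad\int(1+|t|)^\sigma\kappa(t)\,dt\ll H^{20\sigma}.
\end{equation}
Define also
\[
D(t,t')=\frac1X\sum_\pm\sum_{n\in\mathbb Z}\psi(n/X)\psi(\pm n/X)e\big((t\mp t')n/X\big),
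\]
so that
\begin{equation}\label{eq:D}
\iint\widehat w(t)\overline{\widehat w(t')}D(t,t')\,dt\,dt'=\frac1X\sum_\pm\sum_nw(n/X)w(\pm n/X)=\frac NX+O(1/T).
\end{equation}

Call a tuple $\bk=(k_1,\dots,k_j)$ \emph{paired} if its indices can be split into pairs $\{i,i'\}$ with $k_i=-k_{i'}$. Let $\mathcal U_j$ be the set of tuples that are not paired and satisfy $0<|k_i|\le H$ and $k_1+\dots+k_j=0$. The following lemma is proved in Section \ref{sec:mv}.

\begin{Lemma}\label{lem:mv}
Let $1/2<\gamma\le1$, and let $H\le X$ with $H$ large. There is a set $\Omega_\gamma=\Omega_\gamma(X,H)\subset[0,1]$, whose complement has measure $O(H^{1-2\gamma}\log H)$, such that
\begin{equation}\label{eq:sup}
\Theta(k\alpha,t)\ll H^{\gamma/2}\qquad(\alpha\in\Omega_\gamma,\ 0<|k|\le H,\ t\in\mathbb R).
\end{equation}
Moreover the following bounds hold, uniformly in coefficients $b_k$ and $b_\bk$ of modulus at most $1$.

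\textup{(a)} For each $m\ge1$,
\[
\int_{\Omega_1}\int\Big\|\sum_{0<|k|\le H}b_k\Theta(k\alpha,t)e(-ky)\Big\|_{2m}^{2m}d\kappa(t)\,d\alpha\ll H^{m+\sigma}\Big(1+\frac{H^{2m-2}}X\Big).
\]

\textup{(b)} If $H\le X^{1/2}$, then
\[
\int_{\Omega_1}\int\Big|\sum_{0<|k|\le H}b_k\big(\Theta(k\alpha,t)\overline{\Theta(k\alpha,t')}-D(t,t')\big)\Big|^2d\kappa(t,t')\,d\alpha\ll H^{1+\sigma}.
\]

\textup{(c)} If $1-2/j<\gamma<1$, there is $\lambda=\lambda(j,\gamma)>0$ such that, for every even $r\ge2$,
\begin{multline*}
\int_{\Omega_\gamma}\int\Big|\sum_{\bk\in\mathcal U_j}b_\bk\prod_{i=1}^j\Theta(k_i\alpha,t_i)\Big|^rd\kappa(\bt)\,d\alpha\\
\ll H^{rj/2+\sigma}\Big(H^{-\lambda r}+\frac{H^{r(j/2-1)+\gamma(rj/2-1)}}X\Big).
\end{multline*}
\end{Lemma}

\begin{proof}[Proof of Proposition \ref{prop:norm}]
Let $H\le X$. By \eqref{eq:smooth} we may replace $X^{-1/2}S_N$ with $\theta_{N,H}$ in the definition of $F_{N,H}$. Then \eqref{eq:twist}, H\"older's inequality and Lemma \ref{lem:mv}(a) give
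\[
\int_{\Omega_1}\max_{X/2<N\le X}\|F_{N,H}\|_{2m}^{2m}\,d\alpha\ll H^\sigma(1+H^{2m-2}/X).
\]
So \eqref{eq:norm} holds outside a set of measure $O(H^{\sigma-2m\xi}+H^{-1}\log H)$. Choose an integer $m'\ge\max(m,1/\xi)$ and put $\delta=1/(2m')$. For $H>X^\delta$ we use the bound as it stands. For $H\le X^\delta$ we use it with $m'$ in place of $m$, which gives $\|F_{N,H}\|_{2m}\le\|F_{N,H}\|_{2m'}\ll H^\xi$ outside a set of measure $O(H^{-1}\log H)$. The exceptional sets form a negligible family.

It remains to bound $\|F_{N,H}\|_2$ when $H>X$. The Rademacher--Menshov inequality gives $\int_0^1\max_{N\le X}|S_N(k\alpha)|^2\,d\alpha\ll X\log^2X$ for $k\ne0$. Hence $\max_N\|F_{N,H}\|_2\le H^\xi$ outside a set of measure $O(H^{-\xi})$, and these sets are negligible too.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
We begin by choosing parameters. Put
\[
\gamma_1=1-\frac\eps{10j},\qquad\gamma_2=\frac{j-2+\eps/2}{j-1},\qquad
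\lambda=\min\big(\lambda(j,\gamma_1),\lambda(j,\gamma_2),\eps/2\big).
\]
Both $\gamma_i$ lie strictly between $\max(1/2,1-2/j)$ and $1$. Let $r_1\ge4/\lambda$ be even, and put $\delta=1/(r_1(j+1))$. We take
\[
(\gamma,r)=(\gamma_1,r_1)\quad\text{if }H\le X^\delta,\qquad(\gamma,r)=(\gamma_2,2)\quad\text{if }H>X^\delta.
\]
Finally, let $\eta<\min(\eps/20,\lambda/(2j),1-\gamma_1,1-\gamma_2)$.

By \eqref{eq:range} we have $H^{2j-4}\le X^{1-\eps}$ for large $N$, and in particular $H\le X^{1/2}$. The last term in the bracket in Lemma \ref{lem:mv}(c) is at most $H^{rj}/X\le H^{-r}$ in the first case. In the second case it equals $H^{2j-4+\eps/2}/X\le H^{-\eps}$. So the bracket is always $O(H^{-\lambda r})$. The complements of $\Omega_1$ and $\Omega_\gamma$ form negligible families, so we may assume that $\alpha\in\Omega_1\cap\Omega_\gamma$.

To separate out the dependence on $K$, put $K_0=H^{1/(1+\eta)}$. Then $K_0/2\le K\le K_0$ and $K_0\ge H^{1-\eta}$. By \eqref{eq:ak},
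\begin{equation}\label{eq:sepK}
a_k=K_0^{-1/2}\int_{-2J}^{2J}g_K(x)e(-kx/K_0)\,dx
\end{equation}
for a function $g_K$ that is independent of $k$ and bounded by $\sup|g|$.

\emph{The variance.} Let $V=\E\widetilde Z^2=\sum_k|z_k|^2$. By \eqref{eq:parseval}, \eqref{eq:twist}, \eqref{eq:D} and \eqref{eq:sepK}, we have $V=\|g\|_2^2+o(1)+O(V^*)$, where
\[
V^*=\frac1{K_0}\int_{-4J}^{4J}\int\Big|\sum_{0<|k|\le H}e(-kx/K_0)\big(\Theta(k\alpha,t)\overline{\Theta(k\alpha,t')}-D(t,t')\big)\Big|\,d\kappa(t,t')\,dx.
\]
This depends on $\alpha$, $X$ and $H$, but not otherwise on $N$, $L$ or $g$. By Cauchy--Schwarz and Lemma \ref{lem:mv}(b),
\[
\int_{\Omega_1}(V^*)^2\,d\alpha\ll H^{1+\sigma}K_0^{-2}\le H^{-1+3\eta}.
\]
Thus $V^*\le H^{-\eta}$ outside a negligible family of sets, and
\begin{equation}\label{eq:V}
V=\|g\|_2^2+o(1).
\end{equation}

\emph{The paired terms.} We have
\[
\E\widetilde Z^j=\sum_{k_1+\dots+k_j=0}z_{k_1}\cdots z_{k_j},\qquad z_{-k}=\overline{z_k}.
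\]
There are no paired tuples if $j$ is odd. If $j$ is even, each of the $\mu_j$ pairings of the indices contributes $V^{j/2}$, as a sum of non-negative terms. A tuple arises from more than one pairing only if two of its pairs have the same value of $|k|$. So the paired tuples contribute
\[
\mu_jV^{j/2}+O\big(V^{j/2-1}\max_k|z_k|^2\big).
\]
By \eqref{eq:twist} and \eqref{eq:sup}, $|z_k|^2\ll H^{\gamma+\eta-1}\log^2H=o(1)$. In view of \eqref{eq:V}, the contribution is $\mu_j\|g\|_2^j+o(1)$.

\emph{The remaining terms.} By \eqref{eq:twist} and \eqref{eq:sepK}, the tuples in $\mathcal U_j$ contribute $O(U^*)$, where
\[
U^*=K_0^{-j/2}\int_{[-2J,2J]^j}\int\Big|\sum_{\bk\in\mathcal U_j}e(-\bk\cdot\mathbf x/K_0)\prod_{i=1}^j\Theta(k_i\alpha,t_i)\Big|\,d\kappa(\bt)\,d\mathbf x.
\]
Again this depends only on $\alpha$, $X$ and $H$. H\"older's inequality and Lemma \ref{lem:mv}(c) give
\[
\int_{\Omega_\gamma}(U^*)^r\,d\alpha\ll H^{rj\eta/2-\lambda r+\sigma}\le H^{-\lambda r/2}.
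\]
Therefore $U^*\le H^{-\lambda/4}$ outside a set of measure $O(H^{-\lambda r/4})$. These sets form a negligible family, since $\lambda r_1/4\ge1$.
\end{proof}

\section{Approximation with rough denominator}\label{sec:approx}

We now construct $\Omega_\gamma$. For the rest of the proof put
\[
C=H^\gamma,\qquad Q=CX,\qquad\rho=\frac1{8HX^2},
\]
and let $\mathcal Q$ be the set of integers in $(Q,2Q]$ with no prime factor up to $H$.

\begin{Lemma}\label{lem:cover}
Let $1/2<\gamma\le1$, and let $H\le X$ with $H$ large. There is a set $\Omega_\gamma\subset[0,1]$, whose complement has measure $O(H^{1-2\gamma}\log H)$, with the following properties. Every $\alpha\in\Omega_\gamma$ lies within $\rho$ of a reduced fraction with denominator in $\mathcal Q$. For every non-negative measurable function $F$ of period $1$,
\[
\int_{\Omega_\gamma}F(\alpha)\,d\alpha\ll\frac{\log H}{\rho}\int_{-\rho}^\rho\frac1{Q^2}\sum_{q\in\mathcal Q}\ \sideset{}{^*}\sum_{a\bmod q}F(a/q+\beta)\,d\beta.
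\]
\end{Lemma}

\begin{proof}
We have $|\mathcal Q|\gg Q/\log H$. This follows from the fundamental lemma of the sieve \cite[Chapter 6]{IK} if $H$ is at most a small fixed power of $Q$, and from counting primes otherwise. Also
\[
\sum_{q\in\mathcal Q}(q-\varphi(q))\le\sum_{p>H}\sum_{\substack{q\le2Q\\p\mid q}}\frac qp\ll\frac{Q^2}H.
\]
Let $\nu(\alpha)$ count the reduced fractions $a/q$ modulo $1$ with $q\in\mathcal Q$ and $\|\alpha-a/q\|\le\rho$. Its mean is
\[
\nu_0=2\rho\sum_{q\in\mathcal Q}\varphi(q)=\Big(1+O\Big(\frac{\log H}H\Big)\Big)2\rho\sum_{q\in\mathcal Q}q\gg\frac{\rho Q^2}{\log H}\gg\frac{H^{2\gamma-1}}{\log H}.
\]

Suppose that the arcs around two distinct fractions overlap. Then $a/q-a'/q'\equiv h/(qq')$ modulo $1$, where $0<|h|\le8\rho Q^2\le H$. Since $(q,q')$ divides $h$, it must equal $1$. Consequently $q$, $q'$ and $h$ determine $a$ and $a'$, and
\[
\int_0^1\nu^2\le\nu_0+\sum_{q,q'\in\mathcal Q}\sum_{h\ne0}\max\Big(0,2\rho-\frac{|h|}{qq'}\Big)\le\nu_0+\Big(2\rho\sum_{q\in\mathcal Q}q\Big)^2.
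\]
So the variance of $\nu$ is $O(\nu_0+\nu_0^2H^{-1}\log H)$. Take $\Omega_\gamma=\{\nu\ge\nu_0/2\}$. Chebyshev's inequality bounds the measure of its complement, and the last assertion follows from $1_{\Omega_\gamma}\le2\nu/\nu_0$.
\end{proof}

\section{Counting the solutions of equation \eqref{eq:key}}\label{sec:count}

For a tuple $\bk=(k_1,\dots,k_n)$ of non-zero integers, let $\Lambda(\bk)$ be the least positive integer whose square is divisible by every $k_i$. We first count the numerators.

\begin{Lemma}\label{lem:num}
Let $0<|k_i|\le H$. The number of integer solutions of \eqref{eq:key} with each $c_i$ in a given interval of length $C$ is $O(H^\sigma C^n\Lambda(\bk)^{-\gamma})$, uniformly in the positions of the intervals.
\end{Lemma}

\begin{proof}
Let $\ell_0=1$ and $\ell_i=\operatorname{lcm}(k_1,\dots,k_i)$, and put $d_i=\ell_i/\ell_{i-1}=|k_i|/(k_i,\ell_{i-1})$. Let $d_i^*$ be the least positive integer whose square is divisible by $d_i$.

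Choose $c_n,c_{n-1},\dots,c_1$ in turn. Suppose that $c_{i+1},\dots,c_n$ are given, and that $c$ and $c'$ are two values of $c_i$ that extend to solutions. Then $(c^2-c'^2)/k_i\in\ell_{i-1}^{-1}\mathbb Z$, so $d_i$ divides $(c-c')(c+c')$. If $p^v$ exactly divides $d_i$, it follows that $c\equiv\pm c'$ modulo $p^{\lceil v/2\rceil}$. Hence $c_i$ is confined to $O(H^\sigma)$ classes modulo $d_i^*$. Since $d_i^*\le H$, each class contains at most
\[
C/d_i^*+1\le2C(d_i^*)^{-\gamma}
\]
integers of the interval. Finally $\prod_id_i^*\ge\Lambda(\bk)$, because $\prod_id_i=\ell_n$.
\end{proof}

We now sum over the denominators. It is important that the saving $\lambda$ below does not depend on $r$.

\begin{Lemma}\label{lem:den}
\textup{(i)} The sum of $\Lambda(\bk)^{-1}$ over all $n$-tuples with $0<|k_i|\le H$ is $O(H^\sigma)$.

\textup{(ii)} If $1-2/j<\gamma<1$, there is $\lambda=\lambda(j,\gamma)>0$ such that, for every $r\ge1$,
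\[
\sum_{\bk\in\mathcal U_j^{\,r}}\Lambda(\bk)^{-\gamma}\ll H^{(1-\gamma)rj/2-\lambda r+\sigma}.
\]
Here an element of $\mathcal U_j^{\,r}$ is regarded as a tuple of length $n=rj$.
\end{Lemma}

\begin{proof}
For a prime $p$ and an integer $l\ge1$, let $\be(p,l)\in\{0,1,2\}^n$ have $i$th entry
\[
\min\big(2,\max(0,v_p(k_i)-2l+2)\big).
\]
For each non-zero $\be\in\{0,1,2\}^n$, let $x_\be$ be the product of $p$ over all pairs $(p,l)$ with $\be(p,l)=\be$. Then
\begin{equation}\label{eq:param}
k_i=\pm\prod_\be x_\be^{e_i},\qquad\Lambda(\bk)=\prod_\be x_\be.
\end{equation}
The signs and the integers $x_\be\le H$ determine $\bk$, and part (i) follows.

For part (ii), fix the signs and restrict each $x_\be$ to a range $[G_\be,2G_\be)$, with $G_\be$ a power of two. There are $O(H^\sigma)$ choices, and we may assume that $\prod_\be G_\be^{e_i}\le H$ for every $i$. Regard the $x_\be$ as independent random integers, uniform in their ranges, and define the $k_i$ by \eqref{eq:param}. The indices fall into $r$ consecutive blocks of length $j$. Let $P$ be the probability that every block has sum zero and is not paired. The contribution of our ranges is at most
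\begin{equation}\label{eq:box}
P\prod_\be G_\be^{1-\gamma}.
\end{equation}

We classify the variables by the support of $\be$. Call $x_\be$ \emph{single} if the support has one element, and \emph{multiple} if it has at least three. If it has two elements, call $x_\be$ \emph{internal} when they lie in the same block and \emph{external} when they do not. Let $A_i$, $M_i$, $I_i$, $E_i$ be the products of $G_\be$ over the single, multiple, internal and external variables, respectively, that have $e_i\ne0$. Put $R_i=H/I_i$, so that $R_i\ge A_iM_iE_i$. Sharing each $G_\be$ equally among the indices of its support, and using $M_i\le R_i/(A_iE_i)$, we obtain
\begin{equation}\label{eq:weight}
\prod_\be G_\be\le\prod_iA_i(I_iE_i)^{1/2}M_i^{1/3}\le H^{n/2}\prod_iY_i,\qquad
Y_i=A_i^{1/2}\Big(\frac{A_iE_i}{R_i}\Big)^{1/6}.
\end{equation}

To bound $P$, reveal the variables block by block from left to right. For a block $\mathcal B$, let $p_{\mathcal B}^+$ be the maximum, over the values of the variables occurring in earlier blocks, of the conditional probability that $\mathcal B$ has sum zero and is not paired. Then $P\le\prod p_{\mathcal B}^+$. Define $p_{\mathcal B}^-$ in the same way from right to left, and put $p_{\mathcal B}=(p_{\mathcal B}^+p_{\mathcal B}^-)^{1/2}$. Then also $P\le\prod p_{\mathcal B}$. By \eqref{eq:box} and \eqref{eq:weight}, it suffices to show for every block that
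\begin{equation}\label{eq:block}
p_{\mathcal B}\prod_{i\in\mathcal B}Y_i^{1-\gamma}\ll H^{-\lambda}.
\end{equation}
We prove this with
\[
\zeta=\frac1{10j},\qquad\lambda_0=\min\Big(\frac1j-\frac{1-\gamma}2,\ \frac1{2j},\ \frac{1-\gamma}6\Big)>0,\qquad\lambda=\frac{\lambda_0\zeta}2.
\]

\emph{Case 1: $\prod_{i\in\mathcal B}R_i>H^\zeta$.} Write $E_i=E_i^+E_i^-$, where $E_i^+$ comes from the external variables that $k_i$ shares with a later block. Fix $i\in\mathcal B$. The variables counted in $A_iE_i^+$ occur in no earlier block, and in no other entry of $\mathcal B$. Given all the other variables, the equation of the block determines $k_i$, which is non-zero and $O(H)$. The variables in question all divide $k_i$, so there are $O(H^\sigma)$ possibilities for them. Hence $p_{\mathcal B}^+\ll H^\sigma/(A_iE_i^+)$, and likewise $p_{\mathcal B}^-\ll H^\sigma/(A_iE_i^-)$. Taking the geometric mean over $i$ and over both signs gives
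\[
p_{\mathcal B}\ll H^\sigma\prod_{i\in\mathcal B}\big(A_iE_i^{1/2}\big)^{-1/j}.
\]
Since $A_iE_i\le R_i$, the left-hand side of \eqref{eq:block} is therefore
\[
\ll H^\sigma\prod_{i\in\mathcal B}(A_iE_i)^{-\lambda_0}\Big(\frac{A_iE_i}{R_i}\Big)^{\lambda_0}\le H^{\sigma-\lambda_0\zeta}\le H^{-\lambda}.
\]

\emph{Case 2: $\prod_{i\in\mathcal B}R_i\le H^\zeta$.} Now $\prod_{i\in\mathcal B}Y_i^{1-\gamma}\le\prod_{i\in\mathcal B}A_i\le H^\zeta$. Call an internal variable of $\mathcal B$ \emph{large} if $G_\be>H^{2\zeta}$. Each $k_i$ with $i\in\mathcal B$ involves a large variable, because $I_i\ge H^{1-\zeta}>H^{8j\zeta}$ and $I_i$ has at most $4j$ factors.

Condition on all variables except the large ones. Each $k_i$ with $i\in\mathcal B$ becomes a non-zero multiple of a non-constant monomial. Every large variable occurs in exactly two of the $k_i$, so no three of them have the same monomial. If $\sum_{i\in\mathcal B}k_i$ is the zero polynomial, its terms must therefore cancel in pairs, and the block is always paired. Otherwise it is a non-zero polynomial of bounded degree, and the Schwartz--Zippel lemma shows that it vanishes with probability $O(H^{-2\zeta})$. The large variables occur in no other block, so $p_{\mathcal B}^\pm\ll H^{-2\zeta}$. This proves \eqref{eq:block}.
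\end{proof}

\section{Proof of Lemma \ref{lem:mv}}\label{sec:mv}

Take $\Omega_\gamma$ from Lemma \ref{lem:cover}. Each of the integrals in (a), (b) and (c) has the form $\int_{\Omega_\gamma}\int F(\alpha,\bt)\,d\kappa(\bt)\,d\alpha$ with $F\ge0$. Apply Lemma \ref{lem:cover}, and for each $q$ rescale $\bt$ by the factor $Q/q\in[1/2,1]$. Since $\kappa(tQ/q)\le4\kappa(t)$, the integral is
\begin{equation}\label{eq:discrete}
\ll\log H\sup_{|\beta|\le\rho}\int\frac1{Q^2}\sum_{q\in\mathcal Q}\ \sideset{}{^*}\sum_{a\bmod q}F\Big(\frac aq+\beta,\frac{Q\bt}q\Big)\,d\kappa(\bt).
\end{equation}
The purpose of the rescaling is to make the majorant in \eqref{eq:u} below independent of $q$.

Let $q\in\mathcal Q$, so that $q$ is odd and coprime to every $k$ with $0<|k|\le H$. For $(b,q)=1$ we have the Gauss sum evaluation \cite[Chapter 3]{IK}
\[
\sum_{x\bmod q}e_q(bx^2+cx)=\epsilon_q\Big(\frac bq\Big)\sqrt q\,e_q(-\overline{4b}\,c^2),
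\]
where $\epsilon_q\in\{1,i\}$ and $(\frac\cdot q)$ is the Jacobi symbol. Expanding $n\mapsto e_q(kan^2)$ in additive characters, we get
\begin{equation}\label{eq:dual}
\Theta\Big(k\Big(\frac aq+\beta\Big),\frac{Qt}q\Big)=\Big(\frac aq\Big)\sum_{c\bmod q}u_{k,t}(c)\,e_q(-\overline{4ak}\,c^2),
\end{equation}
where
\[
u_{k,t}(c)=\frac{\epsilon_q}{\sqrt{qX}}\Big(\frac kq\Big)\sum_n\psi(n/X)e(k\beta n^2)e\Big(\frac{(tC-c)n}q\Big).
\]
These coefficients do not depend on $a$. We represent the classes modulo $q$ by the integers $c$ with $-q/2<c-tC\le q/2$. Since $|k\beta|X^2\le1$, summing by parts twice gives
\begin{equation}\label{eq:u}
u_{k,t}(c)\ll C^{-1/2}\omega_t(c),\qquad\omega_t(c)=\big(1+|c/C-t|\big)^{-2}.
\end{equation}
As $\sum_c\omega_t(c)\ll C$, this proves \eqref{eq:sup}.

Now let $n$ be even, and multiply $n$ expressions \eqref{eq:dual} with parameters $(k_i,t_i)$. The symbols $(\frac aq)$ cancel. The sum over $a$ becomes the Ramanujan sum modulo $q$ at the integer
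\[
\Phi=k_1\cdots k_n\sum_{i=1}^n\frac{c_i^2}{k_i},
\]
and so has modulus at most $(q,\Phi)$. We have
\begin{equation}\label{eq:ram}
\frac1{Q^2}\sum_{q\le2Q}(q,\Phi)\ll
\begin{cases}1&\text{if }\Phi=0,\\ \tau(|\Phi|)/Q&\text{if }\Phi\ne0,\end{cases}
\end{equation}
where the divisor function satisfies $\tau(|\Phi|)\ll H^\sigma\prod_i(1+|c_i|)^\sigma$. For the terms with $\Phi=0$, split the range of each $c_i$ into intervals of length $C$ and apply Lemma \ref{lem:num}. The terms with $\Phi\ne0$ are summed trivially. We conclude that
\begin{multline}\label{eq:product}
\frac1{Q^2}\sum_{q\in\mathcal Q}\Big|\sideset{}{^*}\sum_{a\bmod q}\prod_{i=1}^n\Theta\Big(k_i\Big(\frac aq+\beta\Big),\frac{Qt_i}q\Big)\Big|\\
\ll H^\sigma C^{n/2}\big(\Lambda(\bk)^{-\gamma}+Q^{-1}\big)\prod_{i=1}^n(1+|t_i|)^\sigma.
\end{multline}
By \eqref{eq:kappa}, integrating the last product against $d\kappa$ costs only $H^\sigma$, even when some of the $t_i$ coincide up to sign. Complex conjugates are covered by \eqref{eq:product}, since $\overline{\Theta(x,t)}=\Theta(-x,-t)$.

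\emph{Part (a).} Here $C=H$ and $Q=HX$. Expand the $2m$th power and integrate over $y$. This leaves $O(H^{2m-1})$ tuples $\bk$ of length $2m$. By \eqref{eq:discrete}, \eqref{eq:product} and Lemma \ref{lem:den}(i), the integral is
\[
\ll H^{m+\sigma}\big(1+H^{2m-1}/Q\big),
\]
as required.

\emph{Part (c).} The set $\mathcal U_j$ has $O(H^{j-1})$ elements and is stable under $\bk\mapsto-\bk$. Expanding the $r$th power therefore gives a sum over $\mathcal U_j^{\,r}$. By \eqref{eq:discrete}, \eqref{eq:product} and Lemma \ref{lem:den}(ii), the integral is
\[
\ll H^\sigma C^{rj/2}\Big(H^{(1-\gamma)rj/2-\lambda r}+\frac{H^{r(j-1)}}{CX}\Big).
\]
This is the stated bound, since $C=H^\gamma$.

\emph{Part (b).} Again $C=H$. By \eqref{eq:dual}, the product of theta sums that occurs in \eqref{eq:discrete} equals
\[
\sum_{c,c'\bmod q}u_{k,t}(c)\overline{u_{k,t'}(c')}\,e_q\big(-\overline{4ak}\,(c^2-c'^2)\big).
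\]
For $n,n'\in[-2X,3X]$ the congruence $n\equiv\pm n'$ modulo $q$ is an equality, because $q>6X$. Orthogonality of characters thus gives
\[
\sum_\pm\sum_{c\bmod q}u_{k,t}(c)\overline{u_{k,t'}(\pm c)}=D(Qt/q,Qt'/q).
\]
So subtracting $D$ removes the terms with $c'\equiv\pm c$, except that the term $c\equiv c'\equiv0$ is removed twice. By \eqref{eq:u}, that term contributes $O(H/C)=O(1)$ to the sum over $k$, which is acceptable.

Square what remains, sum over $a$, and use \eqref{eq:ram} with
\[
\Phi=k'(c_1^2-c_2^2)-k(c_3^2-c_4^2),\qquad c_1^2\ne c_2^2.
\]
If $\Phi=0$ then $k$, $c_3-c_4$ and $c_3+c_4$ all divide the non-zero integer $k'(c_1^2-c_2^2)$. By the divisor bound and \eqref{eq:u}, these terms contribute
\[
\ll H^{1+\sigma}C^{-2}\sum_{c_1,c_2}\omega_t(c_1)\omega_{t'}(c_2)(1+|c_1|+|c_2|)^\sigma,
\]
whose integral against $d\kappa(t,t')$ is $O(H^{1+\sigma})$. After the same integration, the terms with $\Phi\ne0$ contribute $O(H^{2+\sigma}C^2/Q)=O(H^{3+\sigma}/X)$. This is also $O(H^{1+\sigma})$, since $H\le X^{1/2}$. \qed

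\section{Concluding remarks}\label{sec:end}

The lower bound on $L$ in Theorem \ref{thm:mom} comes from the terms with $\Phi\ne0$ in \eqref{eq:ram}, which we estimated in absolute value. They contribute about $H^{j-2}C^{j-1}/X$ to our bound for the mean square of the non-Gaussian part of the $j$th moment, and Lemma \ref{lem:cover} requires $C>H^{1/2}$. For $j=3$ the argument therefore stops at $L=N^{1/2}$. In particular it does not recover Theorem \ref{thm:TW} for $N^{1/4}<L\le N^{1/2}$.

If $L=N^{1-\delta}$ with $\delta>0$ fixed, we obtain about $1/(2\delta)$ Gaussian moments. This places the law of $Z_{\alpha,L,N}$ asymptotically within a distance of the Gaussian that tends to zero with $\delta$, but it does not give convergence. To prove convergence by this method one would need cancellation among the Ramanujan sums, in arbitrarily many variables. The central limit theorem for fixed $\delta$ remains open, as does Conjecture \ref{conj}.

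\appendix
\section{The exponent of the logarithm}\label{app}

\begin{Proposition}
Let $L=N/\log N$. For almost all $\alpha$ we have $\limsup_{N\to\infty}\E Z_{\alpha,L,N}^2=\infty$.
\end{Proposition}

\begin{proof}
By Khintchine's theorem, almost every $\alpha$ has infinitely many representations $\alpha=a/q+\beta$ with $(a,q)=1$ and $|\beta|\le1/(q^2\log q\log\log q)$. For such $q$ put $M=\lfloor(\log\log q)^{1/3}\rfloor$, $N=Mq$ and $K=\log N$. Then $K|\beta|N^2=o(1)$.

Let $1\le k\le K/2$, and write $ka/q=b/s$ in lowest terms. Take $k$ even if $q\equiv2\pmod4$, and odd otherwise. Then $s\not\equiv2\pmod4$, so the Gauss sum $G=\sum_{x\bmod s}e_s(bx^2)$ satisfies $|G|\ge\sqrt s$. Incomplete Gauss sums of length at most $s$ are $O(\sqrt s)$, by \cite[Theorem 6]{FJK}. Hence $\sum_{n\le x}e_s(bn^2)=xG/s+O(\sqrt s)$ for all $x\ge0$, and partial summation gives
\[
S_N(k\alpha)=\frac Gs\int_0^Ne(k\beta x^2)\,dx+O(\sqrt s).
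\]
It follows that $|S_N(k\alpha)|\gg N/\sqrt q=\sqrt{MN}$ for large $q$. For $g=1_{[0,1]}$ and $1\le k\le K/2$ we have $|a_k|^2\gg1/K$. Therefore
\[
\E Z_{\alpha,L,N}^2=\frac1N\sum_{k\ne0}|a_k|^2|S_N(k\alpha)|^2\gg M,
\]
which tends to infinity with $q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AY} C.~Aistleitner and N.~Yesha. Almost sure asymptotics for the number variance of dilations of integer sequences. arXiv:2504.00708.

\bibitem{BNR} J.~Benatar, A.~Nishry, and B.~Rodgers. Moments of polynomials with random multiplicative coefficients. \emph{Mathematika}, 68:191--216, 2022.

\bibitem{EK} P.~Erd\H{o}s and J.~Koksma. On the uniform distribution modulo 1 of sequences $(f(n,\vartheta))$. \emph{Nederl. Akad. Wetensch. Proc.}, 52:851--854, 1949.

\bibitem{FJK} H.~Fiedler, W.~Jurkat, and O.~K\"orner. Asymptotic expansions of finite theta series. \emph{Acta Arith.}, 32:129--146, 1977.

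\bibitem{Ha} A.~J. Harper. A note on character sums over short moving intervals. arXiv:2203.09448.

\bibitem{HB} D.~R. Heath-Brown. Pair correlation for fractional parts of $\alpha n^2$. \emph{Math. Proc. Cambridge Philos. Soc.}, 148:385--407, 2010.

\bibitem{Hi} T.~Hille. Pair correlation of quadratic sequences at the mean spacing. arXiv:2612.42214.

\bibitem{HR} C.~P. Hughes and Z.~Rudnick. On the distribution of lattice points in thin annuli. \emph{Int. Math. Res. Not.}, 2004(13):637--658.

\bibitem{IK} H.~Iwaniec and E.~Kowalski. \emph{Analytic number theory}. American Mathematical Society, 2004.

\bibitem{JVH} W.~B. Jurkat and J.~W. Van Horne. The proof of the central limit theorem for theta sums. \emph{Duke Math. J.}, 48:873--885, 1981.

\bibitem{Ju} M.~Jutila. A variant of the circle method. In \emph{Sieve methods, exponential sums, and their applications in number theory}. Cambridge University Press, 1997.

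\bibitem{Ka} A.~A. Karatsuba. Analogues of Kloosterman sums. \emph{Izv. Math.}, 59:971--981, 1995.

\bibitem{Lu} C.~Lutsko. Long-range correlations of sequences modulo 1. arXiv:2007.09292.

\bibitem{LRT} C.~Lutsko, N.~Rome, and N.~Technau. Poissonian correlations of $\alpha n^d$ mod $1$. arXiv:2605.06974.

\bibitem{Ma} J.~Marklof. Limit theorems for theta sums. \emph{Duke Math. J.}, 97:127--153, 1999.

\bibitem{RS} Z.~Rudnick and P.~Sarnak. The pair correlation function of fractional parts of polynomials. \emph{Comm. Math. Phys.}, 194:61--70, 1998.

\bibitem{RSZ} Z.~Rudnick, P.~Sarnak, and A.~Zaharescu. The distribution of spacings between the fractional parts of $n^2\alpha$. \emph{Invent. Math.}, 145:37--57, 2001.

\bibitem{TW} N.~Technau and A.~Walker. On the triple correlations of fractional parts of $n^2\alpha$. arXiv preprint, May 2020.

\bibitem{VW} R.~C. Vaughan and T.~D. Wooley. On a certain nonary cubic form and related equations. \emph{Duke Math. J.}, 80:669--735, 1995.

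\bibitem{Ye} N.~Yesha. Intermediate-scale statistics for real-valued lacunary sequences. arXiv:2208.04702.

\end{thebibliography}
\end{document}
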